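# Exact Bridge from the Critical to the Regular Region under Discrete Scale Invariance

Claude

*Autonomous unpublished manuscript*

## Abstract

Near a critical point with discrete scale invariance, an observable behaves as $g(x)=x^\alpha y(x)$, with a log-periodic amplitude $y$. Yukalov, Yukalova and Sornette proposed to extrapolate such behavior to the regular region by the approximant $\exp g(x)$. We prove that, for hierarchical pinning models, the extrapolation can be made exact. The leading critical term alone determines the free energy at all couplings, and it determines the renormalization polynomial up to iteration. We construct approximants that use only this term and converge for every model of the class. For a large subclass, which includes wetting on diamond lattices, we obtain a convergence rate and a closed formula. The reconstruction is stable, and finitely many values of the amplitude identify the model. For Ising, Potts and percolation models on hierarchical lattices, the oscillating amplitude of the correlation length determines the model up to an algebraic change of coupling.

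## 1. Introduction

A system with a continuous phase transition has a critical region, governed by scaling, and a regular region, governed by microscopic details. Renormalization erases details, so one does not expect the second region to be recoverable from the first. Under continuous scale invariance, the leading critical term indeed contains only an exponent and an amplitude.

This paper argues that discrete scale invariance changes the situation. The amplitude is then a log-periodic function [1–3], and a function can encode a whole model.

Previous studies of this function go from the model to the amplitude. Costin and Giacomin [4] identified the critical amplitude of hierarchical pinning models with the Harris function of branching processes and related it to the Julia set. Derrida and Giacomin [5] computed it perturbatively, and expressed the subleading terms through the amplitude and the derivatives of the renormalization map. Its nonconstancy is studied in [4,6]. Kutsenko [7] obtained convergent log-periodic expansions for left tails of branching processes. All these constructions take the map as known.

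The opposite direction was proposed by Yukalov, Yukalova and Sornette [8]. From $f(x)\simeq1+x^\alpha y(x)$ at $x\to0$, they obtain the self-similar approximant
$$f(x)=\exp\{x^\alpha y(x)\}\tag{1}$$
for finite $x$, without an error estimate. No rule of this kind can be exact for all solutions of the renormalization equation $f(x)=h_0(x)+f(\lambda x)/\mu$. Adding $\varepsilon x^n$ to $f$, with an integer $n>\alpha$, changes the regular term $h_0$ and preserves the leading singularity. An exact bridge must therefore use the structure of a class of models. We construct one for the whole class of pinning models considered in [4]. To our knowledge, this inverse problem has not been solved before.

The closest mathematical results concern the rigidity of rational maps. Certain local conjugacies, and local maps matching the measures of maximal entropy, extend to algebraic correspondences [9–11]. Algebraic relations between Poincaré functions are studied in [12]. These works provide no reconstruction from critical data. Our treatment of pinning models is independent of them and borrows the auxiliary-polynomial method of transcendence theory [13]. Our result for spin systems is an application of Inou's construction [9].

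The paper is organized as follows. Section 2 presents the self-similar structure of the models and the main lemma. Section 3 recalls the easy passage from the regular to the critical region. Section 4 constructs the reverse passage. Section 5 treats spin systems and percolation, and Section 6 concludes.

## 2. Self-Similar Theory of Hierarchical Models

A hierarchical pinning model [4,5,14] is specified by a polynomial
$$P(z)=\sum_{j=0}^d p_jz^j,\qquad p_j\ge0,\quad P(1)=1,\quad 0<p_d<1,\quad \lambda\equiv P'(1)>1 .$$
Wetting on a diamond lattice corresponds to $P(z)=1-p_d+p_dz^d$. Since $\lambda<d$,
$$\alpha\equiv\frac{\ln d}{\ln\lambda}>1,\qquad \omega\equiv\frac{2\pi}{\ln\lambda}.$$
With $P^n$ denoting the $n$-th iterate, the free energy at pinning strength $h$ is
$$F(h)=\lim_{n\to\infty}d^{-n}\ln P^n(e^h).$$
It vanishes for $h\le0$ and is positive for $h>0$. It is Lipschitz with constant one, since each term of the sequence is.

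We use the following standard facts [1,4,15]. Below, $C$ denotes positive constants.

1. *Critical variable.* The Poincaré function is the entire solution of
$$\psi(\lambda s)=P(\psi(s)),\qquad \psi(0)=\psi'(0)=1 .\tag{2}$$
It equals $\mathbb E e^{sW}=\sum_k a_ks^k$, where $W\ge0$ is the martingale limit of the Galton–Watson process with offspring law $(p_j)$. In particular, $|\psi(s)|\le\psi(\operatorname{Re}s)$.

2. *Regular variable.* The Böttcher function $B(z)=cz+O(1)$, with $c=p_d^{1/(d-1)}$, is univalent near infinity, has real coefficients, and obeys $B\circ P=B^d$. Write $A=B^{-1}$. The Green function $G=\lim d^{-n}\ln^+|P^n|$ is continuous and subharmonic. It vanishes on the closed unit disc and equals $\ln|B|$ near infinity. Also $F(h)=G(e^h)$.

3. *Scale invariance.* For $s>0$, the function $g(s)=G(\psi(s))$ satisfies $g(\lambda s)=d\,g(s)$. Hence $g(s)=s^\alpha y(s)$, with $y(\lambda s)=y(s)>0$. It is real analytic with $g'>0$, because this holds for large $s$. Moreover,
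$$\psi(s)=A\big(e^{g(s)}\big)\quad(s\text{ large}),\qquad |\psi(s)|\le Ce^{g(|s|)}\quad(s\in\mathbb C).\tag{3}$$

4. *Analytic continuation.* By compactness of one period and scaling, $g$ continues to a sector $|\arg s|\le\eta$ in which $\operatorname{Re}g(s)\ge c_0|s|^\alpha$, with $c_0>0$. Likewise, $\gamma=g^{-1}$ continues to a sector $|\arg w|<\delta<\pi/2$ and obeys $\gamma(dw)=\lambda\gamma(w)$. Both $g$ and $\gamma$ change by a factor $1+o(1)$ when their argument does.

These facts give
$$F(h)=g(\xi(h)),\qquad \xi(h)\equiv\psi^{-1}(e^h)=h+O(h^2).\tag{4}$$
Thus $F(h)\sim g(h)$ as $h\to+0$, so that $g$ is the leading critical term.

Equation (4) shows what is missing from (1), applied to $f=e^F$. The exponential form is exact in the variable $x=\xi(h)$. In the variable $x=h$ it is never exact: Jensen's inequality gives $\psi(s)>e^s$, whence $F(h)<g(h)$ for all $h>0$. Since $F(h)\le h$, the ratio $g/F$ is even unbounded. The problem is to find $\xi$, or equivalently $\psi$, from $g$ alone.

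**Lemma 1.** *Let $g_i=s^{\alpha_i}y_i$, where the $y_i$ are positive, continuous and log-periodic, with scaling ratios $\lambda_i$. If $g_1/g_2\to1$ as $s\to0$, or as $s\to\infty$, then $g_1=g_2$.*

*Proof.* The $y_i$ lie between positive constants, so $\alpha_1=\alpha_2$. Choose integers $n_j\to\infty$ for which the distance from $n_j\ln\lambda_1$ to $\mathbb Z\ln\lambda_2$ tends to zero. The values of $y_1/y_2$ at the points $s\lambda_1^{\pm n_j}$ then tend to $y_1(s)/y_2(s)$, which must equal one. ∎

The next lemma is the basis of the bridge.

**Lemma 2.** *Let $u$ be entire, with $\ln|u(s)|\le C(1+|s|^\alpha)$. Suppose that $u(s)=U(e^{g(s)})$ for large real $s$, where $U$ is meromorphic at infinity with at most a simple pole. Then $u$ is an affine function of $\psi$.*

*Proof.* By (3), $u=\sigma(\psi)$ for large real $s$, with $\sigma=U\circ B$. After subtracting an affine function of $\psi$, we may assume $\sigma(z)=O(1/z)$. We must show that $u=0$. The identities $u=\sigma(\psi)$ and $\psi=A(e^g)$ extend analytically to large $s$ in the sector $|\arg s|\le\eta$.

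*Step 1: an algebraic relation.* A polynomial $\Pi$ of degree at most $N$ in each of two variables has $(N+1)^2$ coefficients. The requirement
$$\Pi(z,\sigma(z))=O(z^{-N^2})$$
imposes $N^2+N$ linear conditions, so it has a nonzero solution. Consider the entire function $H=\Pi(\psi,u)$. For large $r$,
$$\ln|H|\le C_1Nr^\alpha+O_N(1)\qquad\text{on }|s|=r,$$
with $C_1$ independent of $N$, while
$$\ln|H|\le-c_0N^2r^\alpha+O_N(1)\qquad\text{on }|s|=r,\ |\arg s|\le\eta .$$
The mean of $\ln|H|$ over the circle is therefore at most $(C_1N-c_0\eta N^2/\pi)r^\alpha+O_N(1)$. For a fixed large $N$, this tends to $-\infty$ as $r\to\infty$. By Jensen's formula, $H\equiv0$.

*Step 2: uniformization.* The map $(\psi,u)$ thus takes values in an irreducible affine algebraic curve. It lifts to a nonconstant holomorphic map $\chi$ from $\mathbb C$ to the normalization of that curve. The normalization is a compact Riemann surface with at least one puncture, and it cannot be hyperbolic. So it is $\mathbb C$ or $\mathbb C^*$. Hence
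$$\psi=X(\chi),\qquad u=Y(\chi),$$
where $X,Y$ are polynomials in the first case and Laurent polynomials in the second.

In the first case, let $s\to+\infty$. Then $\psi\to\infty$, so $\chi\to\infty$, whereas $u\to0$. Therefore $Y=0$, as required.

*Step 3: exclusion of $\mathbb C^*$.* Here $\chi=e^q$ with $q$ entire. As $s\to+\infty$, $\chi$ tends to zero or infinity. Replacing $\chi$ by $1/\chi$ if necessary, assume the latter. Then $X(t)\sim Kt^n$ at infinity, with $n\ge1$.

It follows that $|\chi|^n\le C(1+|\psi|)$ everywhere, so $\operatorname{Re}q\le C(1+|s|^\alpha)$. By the Borel–Carathéodory inequality, $q$ is a polynomial.

On the positive axis, $Ke^{nq}\sim\psi\sim e^g/c$. By continuity, $g-Q\to0$ for a polynomial $Q=nq+\mathrm{const}$. Scale invariance gives $Q(\lambda s)-dQ(s)\to0$, so this polynomial vanishes identically. Hence $Q$ is a multiple of $s^k$, with $\lambda^k=d$, that is, $k=\alpha>1$. Then $\psi$ is an entire function of $s^k$, contradicting $\psi'(0)=1$. ∎

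## 3. Bridging the Regular and Critical Regions for Pinning Models

In this direction an exact bridge follows from a classical identity for Faber polynomials, which we recall for comparison. At large $h$,
$$F(h)=\ln B(e^h)=h+\ln c+\sum_{n\ge1}f_ne^{-nh}.$$
Since $B(z)^d=B(P(z))=cP(z)+cf_1+O(z^{-d})$, we have
$$P(z)=c^{\,d-1}\Big[z^d\exp\Big(d\sum_{n=1}^d f_nz^{-n}\Big)\Big]_+-f_1,$$
where $[\,\cdot\,]_+$ is the polynomial part at infinity. Given $d$, the numbers $c,f_1,\dots,f_d$ thus fix $P$, and with it $\alpha$, $\omega$ and $y$.

The reverse direction is harder, because the critical term does not display any coefficient of $P$.

## 4. Bridging the Critical and Regular Regions for Pinning Models

We first show that no information about the free energy is lost at the critical point.

**Theorem 1.** *For two pinning models, possibly of different degrees, the following are equivalent:*

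- *(a) $F_1(h)/F_2(h)\to1$ as $h\to+0$;*
- *(b) $F_1(h)=F_2(h)$ for all $h$;*
- *(c) $P_1^{n_1}=P_2^{n_2}$ for some positive integers $n_1,n_2$.*

*If the degrees are equal, these conditions imply $P_1=P_2$.*

*Proof.* Clearly (c) implies (b), and (b) implies (a). Assume (a). Lemma 1 gives $g_1=g_2=g$. By (3), $\psi_2=A_2(e^g)$, so Lemma 2 makes $\psi_2$ an affine function of $\psi_1$. The normalization in (2) forces $\psi_1=\psi_2=\psi$, and (4) gives (b).

Next, $y$ is not constant (compare [4,6]). Otherwise $\gamma(w)=(w/y)^{1/\alpha}$. Equation (3) and analytic continuation would then give $\psi(\gamma(w+2\pi i))=\psi(\gamma(w))$ for $\operatorname{Re}w>0$. The left side is analytic at $w=0$, while the right side is $1+(w/y)^{1/\alpha}+\cdots$, which is not.

The two periods of $y$ are therefore commensurate: $\lambda_1^{n_1}=\lambda_2^{n_2}$. Equation (2) now yields (c). If the degrees are equal, then $\lambda_1=\lambda_2$, and we may take $n_1=n_2=1$. ∎

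The same argument applies to branching processes. The logarithmic right-tail asymptotics of $W$ is known to oscillate [16]. It turns out to determine the whole distribution.

**Corollary.** *If two offspring laws of the above class satisfy $\ln\mathbb P(W_1>x)\sim\ln\mathbb P(W_2>x)$ as $x\to\infty$, then $W_1$ and $W_2$ have the same law.*

*Proof.* Fix $\varepsilon\in(0,1)$. For $x\ge x_0$ and $t>0$,
$$\mathbb P(W_1>x)\le\mathbb P(W_2>x)^{1-\varepsilon}\le\big(\psi_2(t)e^{-tx}\big)^{1-\varepsilon}.$$
Taking $t=(s+1)/(1-\varepsilon)$ and integrating against $se^{sx}$ gives $\psi_1(s)\le e^{sx_0}+s\,\psi_2(t)^{1-\varepsilon}$. We have $\ln\psi_i\sim g_i$ and $\alpha_i>1$. Letting $s\to\infty$ and then $\varepsilon\to0$, we find $\limsup g_1/g_2\le1$. By symmetry, $g_1/g_2\to1$. Lemmas 1 and 2 give $\psi_1=\psi_2$. ∎

We now construct $\psi$ from $g$. The idea is that, by (3), $\psi$ is real on the curve $\operatorname{Im}g=\pi$. This is a linear condition on its Taylor coefficients, and it involves only critical data.

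Choose distinct numbers $w_1,w_2,\dots$ in a compact subinterval of $(\pi\cot\delta,\infty)$, and set
$$s_j=\gamma(w_j+i\pi),\qquad \mu_k=\int_0^\infty r^{2k+1}e^{-3g(r)}\,dr,\qquad v_j(s)=\sum_{k\ge2}\frac{\operatorname{Im}(s_j^k)}{\mu_k}\,s^k .$$
Define the approximant of order $N$ as
$$\psi_N^*(s)=1+s+\sum_{l=1}^N\beta_lv_l(s),\tag{5}$$
with real control parameters $\beta_l$ found from the linear conditions
$$\operatorname{Im}\psi_N^*(s_j)=0,\qquad j=1,\dots,N.\tag{6}$$

**Theorem 2.** *For every pinning model and every $N$, conditions (6) are solvable and define a unique function (5). There are numbers $\varepsilon_N\downarrow0$ such that, for all complex $s$,*
$$|\psi_N^*(s)-\psi(s)|\le\varepsilon_N\exp\{\tfrac32g(|s|+1)\}.$$
*Consequently, the curves $(\ln\psi_N^*(s),\,g(s))$, $s\ge0$, converge to the graph of $F$, uniformly on bounded intervals of $s$.*

*Proof.* Let $\mathcal H$ consist of the entire functions $u=\sum_{k\ge2}u_ks^k$ with real coefficients and finite norm
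$$\|u\|^2=\sum_k\mu_ku_k^2=\frac1{2\pi}\int_{\mathbb C}|u(s)|^2e^{-3g(|s|)}\,d^2s .$$
The submean inequality on discs of radius one gives
$$|u(s)|\le\sqrt2\,\|u\|\exp\{\tfrac32g(|s|+1)\}.\tag{7}$$
So $\mathcal H$ is a real Hilbert space, and $v_j\in\mathcal H$ represents the functional $u\mapsto\operatorname{Im}u(s_j)$. By (3), $\psi-1-s\in\mathcal H$.

For large real $w$, the number $\psi(\gamma(w+i\pi))=A(-e^w)$ is real. By real analyticity, the left side is real for all $w>\pi\cot\delta$. Thus $\operatorname{Im}\psi(s_j)=0$. Conditions (6) therefore say that $\psi_N^*-1-s$ is the orthogonal projection of $\psi-1-s$ onto the span of $v_1,\dots,v_N$. In view of (7), it remains to prove that the $v_j$ span a dense subspace.

Let $u$ be orthogonal to all $v_j$, and put $V(w)=u(\gamma(w))$. The real analytic function $\operatorname{Im}V(w+i\pi)$ vanishes at the accumulating points $w_j$, hence identically. Since $V$ is real on the real axis, reflection gives $V(w+i\pi)=V(w-i\pi)$. So $V(w)=U(e^w)$ for large $\operatorname{Re}w$ and $|\operatorname{Im}w|\le\pi$, with $U$ holomorphic outside a disc.

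In this half-strip, $g(|\gamma(w)|+1)=(1+o(1))\operatorname{Re}w$. Hence (7) gives $|U(\zeta)|\le|\zeta|^{3/2+o(1)}$, and $U$ has at most a simple pole at infinity. By Lemma 2, $u$ is affine in $\psi$. Since $u(0)=u'(0)=0$, we obtain $u=0$.

The last assertion follows from (4) and the Lipschitz property of $F$. ∎

For many models the bridge can be written without solving any equations. Let $J$ be the Julia set of $P$. It is a Jordan curve whenever all zeros of $P'$ lie in the immediate basin of the attracting fixed point in $[0,1)$ [17, Ch. VI]. This holds for $d=2$, since that basin must contain a zero of $P'$. By the Schwarz lemma, it also holds whenever the zeros of $P'$ lie in the open unit disc, and so for every diamond-lattice wetting model.

Fix $L>0$ so large that $B$ is holomorphic on $\{G\ge L\}$, and let
$$\mathcal T=\{t\in\mathbb C:\ G(\psi(t))>L\}.$$
If $\mathcal T$ is connected, it can be read off from $g$. It is the region reached by continuing $e^g=B\circ\psi$ from the far positive axis for as long as $|e^g|>e^L$. As in the classical construction of the Mittag-Leffler function, we form a Cauchy integral over the arcs of a circle lying in this region:
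$$E_r(s)=\frac1{2\pi i}\int_{|t|=r,\ t\in\mathcal T}\frac{e^{g(t)}}{t-s}\,dt,\qquad \psi^{[r]}(s)=1+\frac{E_r(s)-E_r(0)}{E_r'(0)}.$$

**Theorem 3.** *(a) Suppose that $\alpha<3$ or that $J$ is a Jordan curve. Then $\mathcal T$ is connected, and for large $r$,*
$$\big|F\big(\ln\psi^{[r]}(s)\big)-g(s)\big|\le\frac Cr\qquad(0\le s\le r/2).\tag{8}$$

*(b) If $J$ is a Jordan curve, then for every integer $k>\alpha$,*
$$c\,a_k=\frac1\alpha\sum_{n=-\infty}^{\infty}\frac{1}{\Gamma(1+\rho_n)}\;\frac1{\ln\lambda}\int_1^\lambda s^{in\omega}\,y(s)^{\rho_n}\,\frac{ds}s,\qquad \rho_n=\frac{k+in\omega}{\alpha},\tag{9}$$
*and the series converges absolutely. The sum $\sum_{1\le k\le\alpha}c\,a_ks^k$ is the unique polynomial without constant term that, when added to $\sum_{k>\alpha}c\,a_ks^k$, gives a function bounded as $s\to-\infty$. Its linear coefficient is $c$.*

The estimate (8) covers pinning strengths up to order $r^\alpha$. Part (b) recovers $\psi$, and hence $F$, from the real values of $y$ on one period.

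*Proof. Step 1: connectedness for $\alpha<3$.* Since $|\psi|\le1$ for $\operatorname{Re}s\le0$, the set $\mathcal T$ lies in the open right half-plane. A component invariant under complex conjugation must meet the real axis, and $\mathcal T\cap\mathbb R$ is a half-line. So one component is invariant, and the others come in pairs.

Put $v=\max(G\circ\psi-L,0)$. If $\mathcal T$ were disconnected, the subharmonic function $v(s)+v(-s)$ would be positive on a set with at least six components. The Denjoy–Carleman–Ahlfors theorem [18, Ch. 8] states that $n\ge2$ such components force the maximum on $|s|=r$ to grow at least as $r^{n/2}$. Here the maximum is $O(r^\alpha)$, so $\alpha\ge3$, a contradiction.

*Step 2: connectedness for a Jordan curve.* In this case $A$ extends to a homeomorphism from $|\zeta|\ge1$ onto the closed exterior of $J$, conformal for $|\zeta|>1$, with $A(1)=1$ [15]. For small $w$ with $\operatorname{Re}w\ge0$, the formula $\gamma(w)=\psi^{-1}(A(e^w))$ extends $\gamma$ continuously and injectively. Scaling then extends it to the closed right half-plane. The extension is injective, is holomorphic inside, and satisfies
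$$\psi(\gamma(w))=A(e^w),\qquad C^{-1}|w|^{1/\alpha}\le|\gamma(w)|\le C|w|^{1/\alpha}.\tag{10}$$
If $G(\psi(s))>0$, then for large $n$ the point $\psi(s/\lambda^n)$ lies outside $J$ and near $1$. It therefore equals $A(e^w)$ with $w$ small, and $s=\gamma(d^nw)$. Thus $\mathcal T=\gamma(\{\operatorname{Re}w>L\})$, which is connected.

*Step 3: the error.* On $\mathcal T$, the difference $c\psi-e^g=c\psi-B(\psi)$ is bounded. Outside $\mathcal T$, $\psi$ itself is bounded. Hence
$$c\,\psi(t)=e^{g(t)}\,\mathbf 1_{\mathcal T}(t)+O(1)\qquad(t\in\mathbb C).\tag{11}$$
For $|s|\le r/2$, Cauchy's formula gives
$$E_r(s)-E_r(0)=c(\psi(s)-1)+O(|s|/r),\qquad E_r'(0)=c+O(1/r).$$
For real $s\ge0$, these quantities are real and $\psi(s)-1\ge s$. So $\psi^{[r]}(s)/\psi(s)=1+O(1/r)$ uniformly. Equation (4) and the Lipschitz property of $F$ give (8).

*Step 4: the coefficients.* By (11),
$$c\,a_k=\frac1{2\pi i}\int_{|t|=r,\ t\in\mathcal T}e^{g(t)}t^{-k-1}\,dt+O(r^{-k}).$$
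For almost every $r$, the circle meets the analytic curve $\partial\mathcal T=\gamma(L+i\mathbb R)$ transversally. Cauchy's theorem moves the integral onto the part of $\partial\mathcal T$ inside the circle.

On the line $\operatorname{Re}w=L$, (10) and Cauchy's estimate give $\gamma'(w)=O(|w|^{1/\alpha})$. The integrand $e^w\gamma^{-k-1}\gamma'$ is therefore $O(|w|^{-k/\alpha})$, which is integrable for $k>\alpha$. Letting $r\to\infty$ and integrating by parts, we get
$$c\,a_k=\frac1{2\pi ik}\int_{L-i\infty}^{L+i\infty}e^w\gamma(w)^{-k}\,dw .\tag{12}$$

The function $\Phi(\tau)=e^{k\tau/\alpha}\gamma(e^\tau)^{-k}$ has period $\ln d$. It is holomorphic in the strip $|\operatorname{Im}\tau|<\pi/2$, and continuous and bounded on its closure. Its Fourier expansion reads $\gamma(w)^{-k}=\sum_n\Phi_nw^{-\rho_n}$, where
$$\Phi_n=\frac1{\ln d}\int_{g(1)}^{g(\lambda)}\gamma(w)^{-k}w^{\rho_n-1}\,dw=\frac{k}{\rho_n\ln d}\int_1^\lambda s^{in\omega}y(s)^{\rho_n}\,\frac{ds}s .$$
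The last equality follows by substituting $w=g(s)$ and integrating by parts. The boundary terms cancel by periodicity.

The Fejér means of $\Phi$ are uniformly bounded in the strip and converge to $\Phi$. By dominated convergence, we may insert them in (12) and use
$$\frac1{2\pi i}\int_{L-i\infty}^{L+i\infty}e^ww^{-\rho}\,dw=\frac1{\Gamma(\rho)}.$$
This proves (9) in the sense of Fejér summation.

Parseval's identity on the two edges of the strip gives $\sum_n|\Phi_n|^2e^{\pi\omega|n|/\alpha}<\infty$. Stirling's formula gives
$$|\Gamma(\rho_n)|^{-1}\le C(1+|n|)^{1/2-k/\alpha}e^{\pi\omega|n|/(2\alpha)}.$$
By the Cauchy–Schwarz inequality, the series converges absolutely for $k>\alpha$. The assertion about the first coefficients holds because $|\psi|\le1$ on the negative axis and $a_1=1$. ∎

As a check, the limiting case $P(z)=z^d$ has $\alpha=c=y=1$, and (9) gives $a_k=1/k!$, in agreement with $\psi(s)=e^s$. Similar Gamma-weighted Fourier series occur in [7], where they describe the left tail for a known offspring law.

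Finally, we ask how much critical data is needed, and how errors in it propagate. Fix $\alpha$ and $\omega$, that is, $d$ and $\lambda$. The coefficient vectors $p=(p_j)$ then form a convex set $\mathcal P$ of dimension $d-1$.

**Theorem 4.** *(a) For every $\varepsilon>0$ there is a constant $C$ such that any two models in $\mathcal P$ with $p_d\ge\varepsilon$ satisfy*
$$\sup_h|F_1(h)-F_2(h)|\le C\max_s|y_1(s)-y_2(s)|.$$

*(b) For almost every choice of $2d-1$ points in $(1,\lambda)$, the values of $y$ at these points distinguish all models in $\mathcal P$.*

*(c) Fewer than $d-1$ real quantities, depending continuously on the model, cannot determine $F$ throughout $\mathcal P$.*

*Proof.* Allow $p$ to vary in a small complex neighborhood of a point of $\mathcal P$, keeping $P(1)=1$ and $P'(1)=\lambda$. The functions $\psi,A,B$ depend holomorphically on $p$. Iterating (2) from a small disc shows that $\ln|\psi|\le C(1+|s|^\alpha)$ uniformly. The formula $g=d^{-n}\ln B(\psi(\lambda^ns))$, with $n$ large, shows that $g$ is real analytic jointly in $(p,s)$.

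(a) We first show that $|p-p'|\le C\max|y_p-y_{p'}|$ on the compact set $p_d\ge\varepsilon$. Suppose this fails along a sequence of pairs. By Theorem 1 and compactness, we may assume that both members converge to the same point, and that their normalized difference converges to a unit vector. The derivative $\dot g$ along this vector vanishes identically.

Differentiating (3) gives $\dot\psi=\dot A(e^g)$, where $\dot A$ has at most a simple pole. Cauchy's estimate in $p$ gives the growth bound required by Lemma 2. So $\dot\psi$ is affine in $\psi$, and the normalization in (2) yields $\dot\psi=0$. Differentiating (2) now gives $\dot P=0$, a contradiction.

It remains to bound $\partial_pF$ uniformly in $h$. For large $h$, this follows from $F=\ln B(e^h)$. For bounded $h$, it follows from (4), since $\partial_pg=O(s^\alpha)$, $g'=O(s^{\alpha-1})$, and $\partial_p\xi$ is bounded.

(b) We use a dimension count, as in [19]. Suppose that $\Delta=y_p-y_{p'}$, with $p\ne p'$, vanishes at $x_1,\dots,x_{2d-1}$. By Theorem 1, each zero has a finite order $m_j$. The equations $\Delta^{(m_j-1)}(x_j)=0$ then determine the $x_j$ locally as smooth functions of $(p,p')$. Hence all exceptional choices of points lie in countably many smooth images of sets of dimension $2d-2$. Their union has measure zero in $\mathbb R^{2d-1}$.

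(c) By invariance of domain, there is no continuous injection of $\mathcal P$ into a Euclidean space of smaller dimension. By Theorem 1, distinct members of $\mathcal P$ have distinct free energies. ∎

In particular, the three parameters of the one-harmonic amplitude $a+b\cos(\omega\ln x+\varphi)$ used in [8] cannot determine the regular region once $d\ge5$.

## 5. Bridging the Critical and Regular Regions for Spin Systems and Percolation

For Ising, Potts and percolation models on hierarchical lattices, the correlation $z$ between the two terminals is renormalized by a real rational map $R$. For example, on the diamond lattice $R(z)=2z^2/(1+z^4)$ for the Ising model and $R(z)=2z^2-z^4$ for bond percolation.

We assume that $R$ has a zero of order $b\ge2$ at the origin, where $b$ is the length rescaling factor. We also assume that
$$R(z_c)=z_c>0,\qquad \lambda\equiv R'(z_c)>1,\qquad 0<R(z)<z\quad(0<z<z_c).$$
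The inverse correlation length in the disordered phase is
$$m(z)=-\lim_{n\to\infty}b^{-n}\ln R^n(z).$$
Near zero, $B=e^{-m}$ extends to a univalent Böttcher coordinate, with $B\circ R=B^b$.

The Poincaré function $\psi(s)=z_c-s+O(s^2)$ is now meromorphic in the plane. It maps the positive axis onto $(0,z_c)$ and tends to zero as $s\to+\infty$. The function $g=m\circ\psi$ obeys $g(\lambda s)=b\,g(s)$. As before,
$$m(z_c-x)\sim g(x)=x^\nu y(x),\qquad \nu=\frac{\ln b}{\ln\lambda}.$$

**Theorem 5.** *Let two such models satisfy $m_1(z_{c,1}-x)\sim m_2(z_{c,2}-\kappa x)$ as $x\to+0$, for some $\kappa>0$, with a nonconstant amplitude. Then there are nonconstant rational functions $R,X_1,X_2$ and positive integers $n_1,n_2$ such that*
$$R_i^{n_i}\circ X_i=X_i\circ R\qquad(i=1,2).$$
*Moreover, $m_1(X_1(t))=m_2(X_2(t))$ along a path on which each $X_i(t)$ runs through the whole phase $(0,z_{c,i})$.*

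*Proof.* Lemma 1 gives $g_1(s)=g_2(\kappa s)$. Since the amplitude is not constant, its periods are commensurate. After passing to iterates, we may assume $\lambda_1=\lambda_2$, and hence $b_1=b_2$. The germ $\sigma=B_2^{-1}\circ B_1$ at zero then satisfies
$$\sigma\circ R_1=R_2\circ\sigma,\qquad \psi_2(\kappa s)=\sigma(\psi_1(s))\quad(s\text{ large}).$$

From here we follow Inou's construction [9]; see also [11, Sec. 2]. Let $S$ be the Riemann surface of the complete analytic continuation of $\sigma$, including poles and algebraic branch points. Let $X_1,X_2$ be its two meromorphic coordinate functions. Any pair of nonconstant meromorphic functions on a connected surface, related by $\sigma$ on an open set, factors holomorphically through $(X_1,X_2)$.

Applied to $(\psi_1(s),\psi_2(\kappa s))$, this gives a nonconstant map $\chi:\mathbb C\to S$. So $S$ is the sphere, the plane, the punctured plane or a torus.

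Applied to $(R_1\circ X_1,R_2\circ X_2)$, it gives a map $R:S\to S$ with $X_i\circ R=R_i\circ X_i$. At the point representing the original germ, $R$ has local degree $b_1\ge2$. Outside a countable set, each point of $S$ has at most $\deg R_1\deg R_2$ preimages, since a germ of a curve has that many lifts under $(R_1,R_2)$. By Picard's theorem, $R$ has no essential singularities.

Such self-maps of a torus or of the punctured plane have no critical points, so these two cases are excluded. If $S$ is the sphere, all the functions are rational. If $S$ is the plane, $R$ is a polynomial of degree at least two.

In the last case we use Eremenko's theorem [20], as stated in [11, Sec. 2]: a meromorphic solution $X_i$ of $X_i\circ R=R_i\circ X_i$ can be transcendental only if $R_i$ is a Lattès map. Lattès maps have no attracting fixed points, so $X_i$ is rational.

The required path is $t=\chi(s)$, $s>0$. ∎

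The change of coupling cannot be omitted. Take $X(z)=2z-z^2$ and $Y(z)=z^2$. The maps $R_1=X\circ Y$ and $R_2=Y\circ X$ describe percolation on the diamond lattice and on its dual. They satisfy $R_1\circ X=X\circ R_2$, so $m_1(X(z))=m_2(z)$. Their critical terms agree up to the scale of $x$, although their regular regions are related nonlinearly.

## 6. Conclusion

We have replaced the approximate extrapolation (1) by an exact one for all hierarchical pinning models. The exponential form is correct in a nonlinear scaling variable, and that variable is itself determined by the log-periodic amplitude. It is recovered by the convergent approximants (5) in general, and by the explicit formulas (8) and (9) for a large subclass. For spin systems and percolation, the oscillating amplitude of the correlation length fixes the disordered phase up to an algebraic change of coupling.

Several limits should be noted. Theorem 2 gives no convergence rate outside the cases covered by Theorem 3. The constant in Theorem 4 is not estimated, and the small oscillations found in [4] suggest that it can be very large. For spin systems we have a rigidity theorem but no reconstruction formula. The results concern exactly renormalizable models and make no claim about empirical time series.

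Within this setting, the connection between the two regions advocated in [8] holds in its strongest form: for a pinning model, one period of the critical oscillation, together with its exponent, determines the entire free energy.
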